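# Infrared Asymptotics and Large Orders of Translation-Invariant Non-Commutative $\phi^4$ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared singularity of the self-energy at every loop order in the four-dimensional non-commutative $\phi^4$ model with a $1/p^2$ term, massive or massless. At order $n$, the UV/IR pole is multiplied by a polynomial of degree exactly $n-1$ in $\ln|\theta p|$, whose leading coefficient we compute. Beyond one loop the pole therefore cannot be absorbed into the $1/p^2$ term. The remainder is controlled uniformly in the order. As a consequence, the order-$n$ coefficient of the full propagator has supremum between $c^nn!$ and $K^nn!$ at small momenta. The Borel transform thus exists locally, and the complete renormalized perturbation series diverges.

## 1 Introduction

On Euclidean Moyal space, $[x^\mu\stackrel{\star}{,}x^\nu]=\mathrm i\theta^{\mu\nu}$, the $\phi^4$ theory suffers from UV/IR mixing [1]. We take $(\theta^{\mu\nu})$ block-diagonal, with both blocks equal to $\theta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\theta\ne0$. Then $\tilde p_\mu=\theta_{\mu\nu}p^\nu$ satisfies $|\tilde p|=|\theta||p|$. The non-planar tadpole has a pole $1/\tilde p^{\,2}$, which is not integrable when inserted repeatedly.

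The first cure was a harmonic potential [2]. A translation-invariant cure is the action of Gurau, Magnen, Rivasseau and Tanasa [3],

$$
S[\phi]=\int d^4x\left[\frac12\,\phi\Big(-\square+m^2-\frac{a^2}{\square}\Big)\phi+\frac{\lambda}{4!}\,\phi\star\phi\star\phi\star\phi\right],\qquad a>0 .\tag{1}
$$

Reference [3] gives a multiscale proof of renormalizability. Blaschke, Gieres, Kronberger, Reis, Schweda and Sedmik [4] computed the one-loop corrections. They also showed that the tadpole with any number of insertions, each approximated by $\mathrm{const}/\tilde k^2$, is infrared finite, even for $m=0$.

In [3,5] the singular part of the self-energy is described at all orders as $F(p)/p^2$ with $F$ bounded, so that it amounts to a finite renormalization of $a$. On the other hand, $1/|\tilde p|$ acts as an ultraviolet cutoff in non-planar graphs [1,6]. One therefore expects the logarithms of the running coupling to appear in $F$. The relevant subdivergence is present in the two-loop calculations for $a=0$ [7,8]; see [9,10] for related work on subtraction and resummation.

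The present work establishes the infrared behaviour of the sum of all graphs, of any genus, with explicit dependence on the order. Write the full propagator as $\Delta=(G^{-1}-\Sigma)^{-1}$, where $G$ is the free one, and let $\Sigma_n,\Delta_n$ be the coefficients of $\lambda^n$. Masses are measured in units of the renormalization scale. The renormalization conditions are given in Eq. (6).

**Theorem.** *Fix $a>0$, $\theta\neq0$ and $m_0>0$. With mass, wave function and coupling counterterms, the coefficients below have limits as the cutoff is removed, and these are continuous in $m\in[0,m_0]$. There are constants $K,c>0$, independent of $n\ge1$ and $m$, with the following properties.*

*(i) For $0<|p|\le1$ and $L=\ln(1/|\tilde p|)$,*

$$
\Big|\Sigma_n(p)+\frac{P_n(L)}{\tilde p^{\,2}}\Big|\le K^n\,\frac{(n+|L|)^{n-1}}{|p|^{3/2}} .\tag{2}
$$

*Here $P_n$ is a polynomial with $|P_n(L)|\le K^n(n+|L|)^{n-1}$ and*

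$$
P_n(L)=\frac{L^{n-1}}{(24\pi^2)^n}+\text{lower powers of }L .
$$

*(ii) The propagator satisfies $\;c^n\,n!\le\sup_{0<|p|\le1}|\Delta_n(p)|\le K^n\,n!$.*

*(iii) There is a smooth $f$, supported in $|p|\le1$, for which $\sum_n\lambda^n\int d^4p\,f\Delta_n$ has zero radius of convergence.*

*(iv) The order-$n$ coefficient of the connected $N$-point function has $L^1$ norm at most $K_N^n\,n!$ on $\{|p_i|\le1,\ \sum p_i=0\}$.*

By (i), $p^2\Sigma_n(p)$ is unbounded for every $n\ge2$, so the description by a bounded $F$ does not hold for the series in the renormalized coupling. Factorial upper bounds are known for commutative $\phi^4$ theory [11–13]. To our knowledge, none of (i)–(iv) has been established for the model (1).

We use the effective expansion of [12,14] and sum over scales as in [15]. Treating $p$ and $\tilde p$ as independent variables is an idea from [10]. The estimates of [3] are not used.

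Section 2 gives the Feynman rules, and Section 3 illustrates the effect at two loops. Sections 4 and 5 treat renormalization and the bounds at higher loops. The theorem is proved in Sections 6 and 7. The appendices contain two technical proofs.

## 2 Propagator and vertices

### 2.1 Propagator

The free propagator is $G(k)=(k^2+m^2+a^2/k^2)^{-1}\le k^2/a^2$. Let $\chi$ be smooth and radial, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. We introduce a cutoff $e^T$ and decompose

$$
G(k)\chi(e^{-T}k)=G(k)\chi(k)+\int_0^Tdt\,C_t(k),\qquad C_t(k)=G(k)\,\partial_t\chi(e^{-t}k).
$$

A line carrying $G\chi$ is *soft* and has scale $0$. A line carrying $C_t$ is *hard* and has scale $t$. A graph is hard if all its lines are.

Let $C^0_t$, $t\in\mathbb R$, be defined like $C_t$ with $1/k^2$ in place of $G$. Both are supported in $e^t\le|k|\le2e^t$. For $t\ge0$ and $|\alpha|\le5$,

$$
|\partial^\alpha C_t|\le Ce^{-(2+|\alpha|)t},\qquad|\partial^\alpha(C_t-C_t^0)|\le Ce^{-(4+|\alpha|)t}.\tag{3}
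$$

The first bound holds for $C^0_t$ at all real $t$. Throughout, $C$ and $K$ may change from line to line, but never depend on $n$, $m$ or $T$.

### 2.2 Vertices

We use connected graphs with labelled external legs, the usual symmetry factors, and three kinds of vertices.

- The *Moyal vertex* comes from $\frac g4\int\phi^{\star4}$. It has cyclically ordered legs and the factor $-g\exp(\frac{\mathrm i}2\sum_{i<j}q_i\tilde q_j)$. At lowest order $g=\lambda/6$.
- The *bivalent vertex* has the factor $-(\nu+zk^2)$.
- The auxiliary *$\kappa$-vertex* consists of two bivalent halves and has the factor $-\kappa$. It is *admissible* only if separating its halves disconnects the graph and leaves one piece without external legs.

Only graphs whose $\kappa$-vertices are admissible are summed. The last vertex is the analogue of a double-trace coupling in a matrix model, and it does not enlarge the theory. Indeed, summing over the piece without legs gives a momentum-independent power series, whose coefficients are finite for finite $T$. A bare $\kappa$ is therefore just a shift of the bare mass.

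### 2.3 Phases

Let $e^{\mathrm i\Phi}$ be the product of the vertex phases of a graph $\Gamma$. Running a momentum $q$ around a simple cycle $c$ changes $\Phi$ by $q\tilde\ell_c$, where $\ell_c$ is the sum of the momenta entering $c$ from one side. We regard $\ell_c$ as a linear form, with integer coefficients, in the independent loop and external momenta of $\Gamma$. It depends linearly on $c$. If $\partial_c$ denotes the derivative with respect to the circulation around $c$, the antisymmetry of $\theta^{\mu\nu}$ gives

$$
\partial_{c'}\ell_c=-\partial_c\ell_{c'} .\tag{4}
$$

A connected subgraph $\gamma$ is *flat* if $\ell_c\equiv0$ for all its cycles. Subgraphs of a flat subgraph are flat.

Filk's rules [16,1] take the following form, with the $\kappa$-vertices cut into halves. A subgraph is flat exactly when its ribbon components are planar and the total momentum entering each face vanishes identically. Its phase is then the product of the Moyal phases of its broken faces. Indeed, a handle gives two cycles with $\partial_{c'}\ell_c=\pm1$. In a planar graph the face boundaries span the cycles, and $\ell_c$ for a face boundary is the momentum entering that face.

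To classify the flat subgraphs with at most four legs, remove $\gamma$ from $\Gamma$ and join the external legs of $\Gamma$ at an additional point. The only relations among the leg momenta of $\gamma$ say that their sum vanishes on each remaining piece. Each piece receives an even number of legs, because all vertices are even.

For four legs there is thus either no relation beyond momentum conservation, or a unique pairing $12|34$ with $p_1+p_2\equiv0$. The second case occurs exactly when a $\kappa$-vertex with this pairing would be admissible in place of $\gamma$. This leaves three types.

- *Two legs* on one face. The phase is $1$.
- *Regular*: four legs on one face. The phase is that of a Moyal vertex. Such a graph is flat in every position.
- *Split*: two faces with two legs each. The phase is $1$. Such a graph is flat, with admissible $\kappa$-vertices, exactly in the positions where the corresponding $\kappa$-vertex is admissible.

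## 3 One and two loops

This section is an illustration and is not used in the proof. The non-planar tadpole behaves as

$$
-\frac\lambda6\int\frac{d^4k}{(2\pi)^4}\frac{e^{\mathrm ik\tilde p}}{k^2}=-\frac{\lambda}{24\pi^2\tilde p^{\,2}},\tag{5}
$$

in agreement with [4].

At two loops there are two planar sunrise graphs with the external legs in different faces. Each contains a regular bubble, which after renormalization behaves as $-\ln|k|/8\pi^2$ for large $k$. Their leading singularity is

$$
-2\Big(\frac\lambda6\Big)^2\frac1{8\pi^2}\int\frac{d^4k}{(2\pi)^4}\,e^{\mathrm ik\tilde p}\,\frac{\ln|k|}{k^2}
=-\frac{\lambda^2}{(24\pi^2)^2}\,\frac{L+\ln2-\gamma_E}{\tilde p^{\,2}} .
$$

The coefficient of $L$ is the one stated in (i).

## 4 Renormalization to all orders

Assign scales to the lines of a graph. External legs have scale $0$. For $t\ge0$, the lines of scale greater than $t$ form connected components, which we call *clusters*. A $\kappa$-vertex counts as one vertex here.

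A cluster $\gamma$ has $N_\gamma$ legs. Its *birth scale* $t_\gamma$ is the lowest scale of its lines, and $e_\gamma$ is the highest scale of its legs. For a vertex $v$, let $e_v$ be the highest scale attached to it. Outside a null set the hard scales are distinct. Each cluster then arises by adding its lowest line to one or two *children*, which are clusters or single vertices.

For a flat cluster, let $A_\gamma$ be its amplitude with the phase removed. This is an ordinary $O(4)$-invariant Feynman amplitude, defined for all conserved leg momenta. Let $\tau$ denote Taylor expansion at zero momenta to order $4-N_\gamma$. Set $R=1-\tau$ on flat clusters with $N_\gamma\le4$, and $R=1$ on all other clusters.

In the *effective expansion*, each vertex carries the running couplings $u(e_v)$, where $u=(g,\kappa,z,\nu)$. The operation $R$ is applied to every cluster, from the inside out. The couplings are defined by

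$$
\frac{du}{dt}=\sum_{\gamma\ \text{flat},\ t_\gamma=t}\tau A_\gamma,\qquad u(0)=\Big(\frac\lambda6,0,0,0\Big).\tag{6}
$$

The sum includes integration over the remaining scales, in $(t,T)$. Regular graphs with a given cyclic order contribute to $g$, split graphs to $\kappa$, and two-leg graphs to $\nu+zp^2$.

Eq. (6) is solved recursively in powers of $\lambda$. At order $n$, the derivatives of $g,\kappa,z$ involve only lower orders. The derivative of $\nu$ also involves $g_n$ and $\kappa_n$, through the tadpoles.

**Lemma 1.** *The effective expansion equals the ordinary expansion with bare couplings $u(T)$. The same holds for one-particle irreducible (1PI) graphs.*

The proof is in Appendix A. By Section 2.2, $u(T)$ amounts to coupling, wave function and mass counterterms.

If a cluster with $N_\gamma\le4$ has a bridge, then by parity the bridge carries the momentum of a single leg. The support of $C_t$ implies that the local part of such a cluster vanishes, and that it contributes only if

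$$
t_\gamma-e_\gamma\le\ln2 .\tag{7}
$$

## 5 Higher loops

A non-flat 1PI cluster is called an *insertion* if it has two legs, and *marked* if it has four. Let $S_n(t,k)$ be the sum at order $n$ of the non-flat 1PI two-leg graphs with all scales above $t$. By Section 2.3, this sum does not depend on where it is inserted.

Put $U=(g,\kappa,z,e^{-2t}\nu)$, $y_k=\ln(2/|k|)$ and $\rho_n(y)=n+y/8$. We shall repeatedly use

$$
\rho_n(y+y')^d\le\rho_n(y)^d\,e^{y'/8}\qquad(0\le d\le n,\quad y,y'\ge0).\tag{8}
$$

**Proposition 2.** *There are numbers $w_n\le K^n$, independent of $T$ and $m$, such that*

$$
\begin{aligned}
|U_n(t)|&\le w_n\,\rho_n(t)^{n-1}, &&0\le t\le T,\\
|S_n(t,k)|&\le w_n\,\rho_n(t)^{n-1}e^{-t}, &&t>0,\ \ e^t\le|k|\le2e^t,\\
|S_n(0,k)|&\le w_n\,\rho_n(y_k)^{n-1}/k^2, &&0<|k|\le2 .
\end{aligned}\tag{9}
$$

We prove this by induction on $n$, and so assume (9) at lower orders.

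### 5.1 A single graph

Let $\Gamma$ be a 1PI two-leg graph of order $n$ with external momentum $p$. We replace each maximal proper insertion by a bivalent vertex carrying the corresponding sum $S_r$. From now on, clusters are those of this reduced graph.

A cluster is *tame* if it contains no insertion and all its $\ell_c$ are integer multiples of $p$. Flat clusters are tame. Let $I$ be the highest birth scale of a non-flat cluster and $J$ that of a non-tame cluster. Either is set to zero if there is no such cluster.

Define the weight

$$
W=C^{\#\text{lines}}\prod_v|U_v|\prod_\gamma d_\gamma,\qquad
d_\gamma=\begin{cases}1,&\gamma\text{ marked},\\ e^{-N_\gamma(t_\gamma-e_\gamma)/4},&\text{otherwise}.\end{cases}
$$

Here $|U_v|$ is $|g|$, $|\kappa|$ or $|z|+e^{-2t}|\nu|$, evaluated at $t=e_v$. For an insertion of order $r$ it is $w_r\rho_n(e_v)^{r-1}$.

If $\Gamma$ is hard and non-flat, let $s$ be its lowest scale and omit $\gamma=\Gamma$ from the product. Otherwise put $s=0$. Finally, let

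$$
h_\alpha(I)=(1+e^I|\tilde p|)^{-\alpha}.
$$

**Lemma 3.** *For $|p|\le2e^s$, the amplitude of $\Gamma$ at fixed scales is bounded in modulus by each of*

$$
We^{2s}\big[e^{-3I}+h_5(I)\big]\qquad\text{and}\qquad We^{2s}e^{-3J}.\tag{10}
$$

*If $\Gamma$ is hard, tame and non-flat, the term $e^{-3I}$ can be dropped.*

*Proof.* Take the spanning tree formed by the lines that join two different children, completed by soft lines. The momenta $q_l$ of the other lines are the loop momenta.

*(a) Tame clusters.* By (4), the phase of a tame cluster depends on its own loop momenta only through factors $e^{\mathrm ir_lq_lx}$, where $r_l\in\mathbb Z$ and $x=\tilde p$. We keep these factors in $A_\gamma$, regard $x$ as a fixed parameter, and remove the rest of the phase.

For a function of $N$ conserved momenta, set

$$
\|A\|_t=\max_{0\le r\le5}\ e^{(N-4+r)t}\sup_{|p_i|\le2e^t}|D_1\cdots D_rA| .
$$

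The maximum also runs over the derivatives $D_j$, each of which sends a unit coordinate vector into one leg and out of another. These derivatives act only along the tree, and never on the factors $e^{\mathrm ir_lq_lx}$. A single vertex has norm at most $C|U_v|$ at scale $e_v$.

A line of scale $t$ costs $Ce^{-2t}$, and its integration, if it closes a loop, costs $Ce^{4t}$. Hence (3) and the Leibniz rule give

$$
\|A_\gamma\|_{t_\gamma}\le C\prod_{\text{children }\gamma'}\|RA_{\gamma'}\|_{t_\gamma}.\tag{11}
$$

Moreover, for the clusters occurring in $W$,

$$
\|RA_\gamma\|_{e_\gamma}\le C\,d_\gamma\,\|A_\gamma\|_{t_\gamma}.\tag{12}
$$

For $N_\gamma\ge6$, this follows from $N_\gamma-4\ge N_\gamma/4$. For flat clusters with $N_\gamma\le4$, Taylor's formula gives the factor $e^{-(t_\gamma-e_\gamma)}$. For marked clusters (12) is immediate. The remaining clusters have a bridge, and (7) applies.

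*(b) Other clusters and soft lines.* Here we take absolute values under the integral. The case $r=0$ of (11) and (12) remains valid.

By (9), an insertion attached at scale $t>0$ is bounded like a bivalent vertex, with a spare factor $e^{-3t}$. Insertions attached at scale $0$ occur in strings of $j$ insertions and $j+1$ soft lines, all carrying one momentum $k$. If their orders are $r_i$, the string is bounded by

$$
C^{j+1}\,k^2\prod_iw_{r_i}\rho_n(y_k)^{r_i-1}\le C^{j+1}\prod_iw_{r_i}\,n^{r_i-1},
$$

where we used (8) once for the whole product. Together, (a) and (b) give the bound $We^{2s}$.

*(c) The gain.* Suppose $I>0$, and let $\gamma_*$ be the cluster born at $I$. Its children are flat or are insertions. If one is an insertion, the spare factor gives $e^{-3I}$.

Otherwise the lowest line of $\gamma_*$ closes a cycle $c$ on a single flat child $\gamma'$, and $\ell_c\not\equiv0$. By (4), $\ell_c$ is independent of all loop momenta of $\gamma_*$. Up to a phase, the amplitude of $\gamma_*$ is therefore

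$$
\int\frac{d^4q}{(2\pi)^4}\,e^{\mathrm iq\tilde\ell_c}\,C_I(q)\,(RA_{\gamma'})(q,-q,\dots).
$$

Five integrations by parts improve the bound by $C(1+e^I|\tilde\ell_c|)^{-5}$. If $\ell_c$ is a multiple of $p$, this is at most $Ch_5(I)$.

If not, $\ell_c$ depends on another loop momentum $q'$, with a nonzero integer coefficient. This momentum does not circulate inside a flat cluster or an insertion, since such circulations leave the legs of $\gamma_*$ unchanged. In (b) it was integrated over a ball of radius at least $2$. The average of the improvement factor over that ball is at most $Ce^{-4I}$. This proves the first bound and the last assertion.

For the second bound, repeat (c) with "tame" in place of "flat". This is allowed by (a). Now $\ell_c$ cannot be a multiple of $p$, so the gain is always at least $e^{-3J}$. $\square$

### 5.2 Summation

We consider two kinds of sums of $W$ over graphs of order $n$ with a fixed number of legs.

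- In the *hard case*, the lowest line has a fixed scale $s$, and $\Gamma$ is omitted from $\prod d_\gamma$.
- In the *soft case*, $s=0$ and soft lines are allowed.

All other hard scales are integrated over $(s,\infty)$, with the restriction that marked clusters are born below a given $I\ge s$. Vertices are counted after contracting the maximal marked clusters. Set

$$
X_n=\sum_{v\ge2}C^v\sum_{n_1+\dots+n_v=n}w_{n_1}\cdots w_{n_v}.
$$

**Lemma 4.** *Let $y\ge\max(|s|,|I|)$. Suppose that, for $r<n$, a vertex of order $r$ at scale $t$ has weight at most $w_r\rho_n(|t|)^{r-1}$, and that $w_r\ge16X_r$. Then:*

- *the graphs with at least two vertices contribute at most $X_n\rho_n(y)^{n-2}$;*
- *the marked clusters of order $n$ have total weight at most $16X_n\rho_n(y)^{n-1}$;*
- *a one-vertex graph whose vertex has weight at most $w\rho_n(|t|)^{n-1}$, or $w\rho_n(y)^{n-1}$, contributes at most $Cw\rho_n(y)^{n-1}$.*

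The proof is in Appendix B. Negative scales are permitted in the hard case.

To apply the lemma with a gain $h(I)$ that decreases to zero, we write $h(I)=\int_I^\infty dI'\,|h'(I')|$. All marked clusters are then born below $I'$. The substitution $\xi=e^I|\tilde p|$ and (8) give, for $|p|\le2$ and $0\le\sigma<\alpha-\frac18$,

$$
\int_{\mathbb R}dI\,|h_\alpha'(I)|\,e^{\sigma I}\rho_n(|I|)^{n-1}\le C\,|p|^{-\sigma}\rho_n(y_p)^{n-1}.\tag{13}
$$

For $|p|\le2$ and $I\ge0$ we also have

$$
e^{-3I}+h_5(I)\le Ch_3(I).\tag{14}
$$

*Proof of Proposition 2.* Only graphs with at least two vertices contribute to $g',\kappa',z'$. By (11), (12) and Lemma 4, these derivatives are bounded at order $n$ by $CX_n\rho_n(t)^{n-2}$. Integration gives the first line of (9) for $g,\kappa,z$, with constant $C(\delta_{n1}+X_n)$.

The tadpoles also contribute to $\nu'$, but their single vertex is quartic and has just been bounded. Thus $|\nu_n'|\le C(\delta_{n1}+X_n)e^{2t}\rho_n(t)^{n-1}$, which gives the bound for $e^{-2t}\nu$.

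In a one-vertex graph of $S_n$, the vertex is again quartic. Lemmas 3 and 4 therefore give

$$
|S_n(t,k)|\le C(\delta_{n1}+X_n)\int_t^\infty dI\,|h'(I)|\,e^{2I}\rho_n(I)^{n-1}.
$$

For $|k|\ge1$ we may take $h=e^{-3I}$, and (8) yields the second line of (9). For $|k|\le2$ we may take $h=h_3$, and (13) yields the third.

The induction thus closes with $w_n=C'(\delta_{n1}+X_n)$ for a fixed $C'\ge16$. The series $w=\sum w_n\lambda^n$ solves

$$
w=C'\Big(\lambda+\frac{C^2w^2}{1-Cw}\Big).\tag{15}
$$

It is analytic at $\lambda=0$ by the implicit function theorem, so $w_n\le K^n$. $\square$

All these bounds are integrable over the scales, uniformly in $T$ and $m$. Induction and dominated convergence show that $U_n$ and $S_n$ converge as $T\to\infty$, with limits continuous in $m$. The same follows for $\Sigma_n(p)$, whose remaining graphs belong to the soft case. From now on $T=\infty$.

## 6 The infrared pole

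### 6.1 Running couplings at high scales

**Lemma 5.** *There are polynomials $U_n^0$ of degree at most $n-1$ such that*

$$
|U^0_n(t)|\le K^n\rho_n(|t|)^{n-1}\quad(t\in\mathbb R),\qquad
|U_n(t)-U_n^0(t)|\le K^n\rho_n(t)^{n-1}e^{-t}\quad(t\ge0).
$$

*The coefficient of $t^{n-1}$ in $g_n^0$ is $\frac16(24\pi^2)^{1-n}$.*

*Proof.* Let $B[U](t)$ be the right-hand side of (6), with its $\nu$-component multiplied by $e^{-2t}$. Define $B^0$ in the same way from the propagators $C_t^0$.

By scale invariance, $B^0$ commutes with translations of $t$. A graph with $v$ vertices in $B^0[U^0]_n$ therefore gives a polynomial of degree at most $n-v$. Its scale integrals converge by Lemma 4.

Put $D=B[U]-B^0[U^0]$. We define, recursively in $n$,

$$
U^0(t)=U(0)+\int_0^\infty ds\,D(s)+\int_0^tds\,B^0[U^0](s)
$$

for the components $g,\kappa,z$. For the mass component we set

$$
U^0(t)=\int_{-\infty}^tds\,e^{-2(t-s)}B^0[U^0](s).
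$$

These are polynomials of the stated degree. The differences $U-U^0$ are, respectively,

$$
-\int_t^\infty ds\,D(s)\qquad\text{and}\qquad-e^{-2t}U^0(0)+\int_0^tds\,e^{-2(t-s)}D(s).
$$

To estimate $D(t)$, replace the propagators and couplings in each graph one at a time. All scales are at least $t$. By (3) and the induction hypothesis, each of the at most $3v$ terms obeys the bound used for $B$, with an additional factor $e^{-t}$.

As before, we treat $g,\kappa,z$ first and the mass afterwards. Using (8), both claimed bounds close with a sequence satisfying (15), with larger constants.

Only graphs with two vertices contribute to the power $t^{n-2}$ in $(g_n^0)'$. Among these, the regular 1PI graphs with a given cyclic order are the two planar bubbles made of Moyal vertices. Each has the kernel

$$
2\int\frac{d^4k}{(2\pi)^4}\,C^0_t(k)\int_t^\infty dt'\,C^0_{t'}(k)
=-\int\frac{d^4k}{(2\pi)^4}\frac{\partial_t\,[1-\chi(e^{-t}k)]^2}{(k^2)^2}=\frac1{8\pi^2}.
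$$

Shifting the arguments of the couplings affects only lower powers of $t$. The leading terms thus solve $g'=g^2/4\pi^2$, the known one-loop flow [5,7]. They sum to $\frac\lambda6(1-\lambda t/24\pi^2)^{-1}$. $\square$

### 6.2 Proof of (i)

We divide the graphs of $\Sigma_n(p)$ into three classes. Bounds are stated in units of $K^n\rho_n(y_p)^{n-1}$, which is at most $K^n(n+|L|)^{n-1}$ after enlarging $K$.

**Graphs that are flat or have a soft line.** Here $s=0$. Lemmas 3 and 4, with (14) and (13) for $\sigma=0$, bound their sum by $1$.

**Hard graphs that are not tame.** Here $J\ge s$. The geometric mean of the two bounds (10) is at most $CWe^{s/2}h_{3/2}(I)$. By (13), their sum is bounded by $|p|^{-1/2}$.

**Hard, tame, non-flat graphs.** These contain no insertions, and their amplitudes have the form $A_\Gamma(p;x)$ with $x=\tilde p$. Parts (a) and (c) of the proof of Lemma 3 apply with $x$ as an independent parameter. We make three modifications.

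1. Set $p=0$ at fixed $x$. The change is bounded by $CWe^{s}$, using one derivative in (11). It is also bounded by $2We^{2s}h_5(I)$. The geometric mean is $CWe^{3s/2}h_{5/2}(I)$, so the total error is at most $|p|^{-3/2}$.
2. Replace $C_t$ by $C_t^0$ and $U$ by $U^0$, one factor at a time. By (3) and Lemma 5, each replacement gains $e^{-s}$. The total error is at most $|p|^{-1}$.
3. Extend all scale integrals to $\mathbb R$. For $p=0$ and propagators $C_t^0$, the bound $We^{2s}h_5(I)$ also holds at negative scales. The added region is $s<0$. By Lemma 4, (8) and (13), it contributes at most $1$.

Call the resulting sum $\Sigma^0_n(x)$. It is rotation invariant. Its scale integrals converge absolutely, and the same estimates give

$$
|\Sigma_n^0(x)|\le K^n(n+|L|)^{n-1}/x^2,\qquad L=-\ln|x| .
$$

Now shift all scales by $L$ and rescale all momenta by $e^L$. The integrals become $x^{-2}$ times their values at $|x|=1$, with each $U^0(e_v)$ replaced by $U^0(e_v+L)$. Hence

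$$
\Sigma_n^0(x)=-P_n(L)/x^2
$$

with a polynomial $P_n$. A graph with $v$ vertices contributes a polynomial of degree at most $n-v$.

The power $L^{n-1}$ therefore comes only from the non-planar tadpole with coupling $g_n^0$. Since $\int_{\mathbb R}dt\,C_t^0(k)=1/k^2$ has Fourier transform $1/4\pi^2x^2$, its coefficient is

$$
\frac1{4\pi^2}\cdot\frac16\,(24\pi^2)^{1-n}=(24\pi^2)^{-n}.
$$

This proves (i). $\square$

## 7 Large orders

Put $a'=a\theta$. We have $G(p)=(p^2/a^2)(1+\mathcal O(p^2))$ and

$$
\Delta_n=G\sum_{r\ge1}\ \sum_{n_1+\dots+n_r=n}\ \prod_iG\Sigma_{n_i},
$$

a sum of $2^{n-1}$ terms. By (i),

$$
\Delta_n(p)=\frac{p^2}{a^2}\big[Q_n(L)+E_n(p)\big],\qquad|E_n(p)|\le K^n(n+|L|)^{n-1}|p|^{1/2}.\tag{16}
$$

The polynomials $Q_n$ are defined by

$$
1+\sum_nQ_n\lambda^n=\Big(1+a'^{-2}\sum_nP_n\lambda^n\Big)^{-1}.
$$

They obey the same bound as $P_n$. A product of $r$ of the $P_{n_i}$ has degree $n-r$, so $Q_n$ has degree $n-1$ and leading coefficient $-a'^{-2}(24\pi^2)^{-n}$.

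**Upper bounds.** Since $(n+|L|)^{n-1}\le n^ne^{|L|}$ and $p^2e^{|L|}$ is bounded, (16) gives the upper bound in (ii).

For (iv), treat the external propagators as soft lines. In part (c) of the proof of Lemma 3, average over the independent external momenta as well. Every nonzero form $\ell_c$ then yields the gain $e^{-3I}$. The soft case of Lemma 4 bounds the $L^1$ norm by

$$
K_N^n\int_0^\infty dI\,e^{-3I}\rho_n(I)^{n-1}\le(eK_N)^n\,n! .
$$

Dominated convergence gives the cutoff limit and the continuity in $m$, both in $L^1$.

**Lower bound.** The lower coefficients of $Q_n$ are unknown, so we remove them by a finite difference. Fix a smooth $\psi\ge0$ supported in $\frac12\le|q|\le1$, with $\int d^4q\,q^2\psi(q)=a^2$. For a large constant $b$, set

$$
f_n(p)=\sum_{r=0}^{n-1}(-1)^{n-1-r}\binom{n-1}{r}\,e^{6(bn+r)}\,\psi(e^{bn+r}p).
$$

In the $r$-th term of $\int f_n\Delta_n$, substitute $q=e^{bn+r}p$. Then $L=bn+r-\ln|\tilde q|$.

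The sum over $r$ is the $(n-1)$-st difference of $Q_n$, which equals $(n-1)!$ times its leading coefficient. The remainder is bounded by (16). Thus

$$
\Big|\int d^4p\,f_n\Delta_n+\frac{(n-1)!}{a'^2(24\pi^2)^n}\Big|\le\big[K(b+2)e^{-b/2}\big]^n\,n! ,
$$

with $K$ independent of $b$. Choose $b$ so large that the right-hand side is at most half of the main term for every $n$. Then

$$
\Big|\int d^4p\,f_n\Delta_n\Big|\ge\frac{(n-1)!}{2a'^2(24\pi^2)^n}.\tag{17}
$$

For each $j$, the $C^j$ norm of $f_n$ grows at most exponentially in $n$. The case $j=0$ gives the lower bound in (ii).

Suppose (iii) were false. Then $(n!)^{-1/2}\int f\Delta_n$ would be bounded in $n$ for every smooth $f$ supported in the closed unit ball. These functions form a Fréchet space. By the Banach–Steinhaus theorem there would be $j$ and $C$ with

$$
\Big|\int f\Delta_n\Big|\le C\sqrt{n!}\;\|f\|_{C^j}\qquad\text{for all }f\text{ and }n .
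$$

Taking $f=f_n$ contradicts (17). This completes the proof of the theorem. $\square$

## 8 Concluding remarks

The leading logarithms in (i) combine with the term $a^2/p^2$ of the action into

$$
\frac1{\tilde p^{\,2}}\left[a'^2+\frac{\lambda/24\pi^2}{1-\lambda L/24\pi^2}\right].
$$

The pole is thus governed by the planar running coupling at the scale $1/|\tilde p|$. No ultraviolet renormalization of $a$ is needed, but no finite one removes the pole beyond first order. Indeed, a counterterm proportional to $1/k^2$ obeys the bounds (9) for an insertion and can be treated as one. It changes each $P_n$ only by a constant.

The graphs studied in [4] grow at most exponentially with the number of insertions, because $G(k)/\tilde k^2\le a'^{-2}$. The factorial lower bound comes from the logarithms, at momenta $|p|\le e^{-bn}$. This is the mechanism of a renormalon [17], transferred by UV/IR mixing to the infrared of a theory that may be massive. The finite difference in Section 7 shows that the other graphs cannot cancel it.

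By (ii), the Borel transform $\sum_n\Delta_n(p)\zeta^n/n!$, viewed as a series of bounded functions on $|p|\le1$, has a finite and nonzero radius of convergence. We have not located its singularities. Neither Borel summability nor divergence at an individual fixed momentum is claimed.

## A Proof of Lemma 1

For $s\in[0,T]$, let $\mathcal E(s)$ be the expansion in which only clusters with $t_\gamma>s$ are subtracted, and each vertex carries $u(\max(e_v,s))$. Then $\mathcal E(T)$ is the bare expansion and $\mathcal E(0)$ the effective one. Each order contains finitely many graphs, all of them finite for finite $T$.

Lowering $s$ by $ds$ has two effects. First, the factor $-u$ of each vertex with $e_v<s$ changes by $u'(s)\,ds$. Second, each flat cluster with at most four legs born in $(s-ds,s)$ acquires the term $-\tau A_\gamma$.

In the second case, contract $\gamma$ to a vertex $v$, which has $e_v<s$. By Section 2.3, a regular cluster becomes a Moyal vertex, a split cluster an admissible $\kappa$-vertex, and a two-leg cluster a bivalent vertex. The phase is preserved in each case. Conversely, the flat graphs that can replace a given vertex in this way are exactly those counted in the corresponding component of (6).

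The contraction does not alter flatness or admissibility outside $\gamma$. Inside $\gamma$ all clusters are flat, so $A_\gamma$ does not depend on the position of $\gamma$. Clusters containing $\gamma$ have not yet been subtracted. The two effects therefore cancel by (6), and $\mathcal E(s)$ is constant.

Only 1PI clusters have a nonzero local part. Contracting or restoring such a cluster preserves irreducibility, which gives the second assertion. $\square$

## B Proof of Lemma 4

First consider a graph without marked clusters, whose $v$ vertices have orders $n_1,\dots,n_v$. Give the external legs the scale $s$. For a vertex $j$, let $i_j$ and $e_j$ be the lowest and highest scales attached to it.

For $i_j<t<e_j$, the vertex belongs to a cluster with $e_\gamma\le t<t_\gamma$ and carries one of its legs. Hence

$$
\prod_\gamma d_\gamma\le\prod_je^{-(e_j-i_j)/4}.
$$

Let $t_{\max}$ be the highest scale in the graph. Connectedness gives $t_{\max}-s\le\sum_j(e_j-i_j)$, and we have $|e_j|\le y+t_{\max}-s$. By (8), the product of the vertex weights is at most

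$$
\prod_jw_{n_j}\cdot\rho_n(y+t_{\max}-s)^{n-v}\le\prod_jw_{n_j}\cdot\rho_n(y)^{n-v}\prod_je^{(e_j-i_j)/8}.
$$

This leaves the decay $\prod_je^{-(e_j-i_j)/8}$. A vertex has at most six pairs of half-lines, so each pair of lines or legs meeting at a vertex receives a factor $e^{-|t_l-t_{l'}|/48}$.

Choose a spanning tree for this adjacency relation, rooted at an external leg, and integrate from its leaves. Each scale integral costs at most $96$. There are at most $2v$ lines. The choice of the lowest line, or of the soft lines, costs at most $C^v$.

For a fixed number of legs, the number of Wick contractions divided by $v!$ is at most $C^vv!$. The graphs with $v$ vertices therefore contribute at most

$$
C^v\,v!\,\rho_n(y)^{n-v}\sum_{n_1+\dots+n_v=n}w_{n_1}\cdots w_{n_v}.
$$

For $v=1$ this is the last assertion. For $2\le v\le n$ we have $v!\le4^v\rho_n(y)^{v-2}$, which gives the first assertion.

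Marked clusters are included by induction on the order. For an upper bound we may ignore the flatness conditions, so that the sum over the interior of each maximal marked cluster factorizes.

A marked cluster of order $r$ has at least two vertices after its own maximal proper marked subclusters are contracted. Its birth scale lies in $[s,I]\subset[-y,y]$. Its total weight is therefore at most

$$
2y\,X_r\,\rho_r(y)^{r-2}\le16X_r\,\rho_r(y)^{r-1}.
$$

For $r=n$ this is the second assertion. For $r<n$ it is at most $w_r\rho_n(y)^{r-1}$, so the cluster can be treated as a quartic vertex in the preceding estimate. $\square$

## References

[1] S. Minwalla, M. Van Raamsdonk and N. Seiberg, *Noncommutative perturbative dynamics*, JHEP **02** (2000) 020, arXiv:hep-th/9912072.

[2] H. Grosse and R. Wulkenhaar, *Renormalisation of $\phi^4$ theory on noncommutative $\mathbb R^4$ in the matrix base*, Commun. Math. Phys. **256** (2005) 305, arXiv:hep-th/0401128.

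[3] R. Gurau, J. Magnen, V. Rivasseau and A. Tanasa, *A translation-invariant renormalizable non-commutative scalar model*, arXiv:0802.0791.

[4] D. N. Blaschke, F. Gieres, E. Kronberger, T. Reis, M. Schweda and R. I. P. Sedmik, *Quantum corrections for translation-invariant renormalizable non-commutative $\phi^4$ theory*, arXiv:0807.3270.

[5] J. Ben Geloun and A. Tanasa, *One-loop $\beta$ functions of a translation-invariant renormalizable noncommutative scalar model*, arXiv:0806.3886.

[6] M. R. Douglas and N. A. Nekrasov, *Noncommutative field theory*, Rev. Mod. Phys. **73** (2001) 977, arXiv:hep-th/0106048.

[7] I. Ya. Aref'eva, D. M. Belov and A. S. Koshelev, *Two-loop diagrams in noncommutative $\varphi^4_4$ theory*, arXiv:hep-th/9912075.

[8] A. Micu and M. M. Sheikh-Jabbari, *Noncommutative $\Phi^4$ theory at two loops*, JHEP **01** (2001) 025, arXiv:hep-th/0008057.

[9] L. Griguolo and M. Pietroni, *Wilsonian renormalization group and the non-commutative IR/UV connection*, JHEP **05** (2001) 032, arXiv:hep-th/0104217.

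[10] D. N. Blaschke, F. Gieres, F. Heindl, M. Schweda and M. Wohlgenannt, *BPHZ renormalization and its application to non-commutative field theory*, arXiv:1307.4650.

[11] C. de Calan and V. Rivasseau, *Local existence of the Borel transform in Euclidean $\Phi^4_4$*, Commun. Math. Phys. **82** (1981) 69.

[12] G. Gallavotti and F. Nicolò, *Renormalization theory in four-dimensional scalar fields I, II*, Commun. Math. Phys. **100** (1985) 545; **101** (1985) 247.

[13] C. Kopper, *On the local Borel transform of perturbation theory*, arXiv:0902.2483.

[14] V. Rivasseau, *From Perturbative to Constructive Renormalization*, Princeton University Press, 1991.

[15] J. Feldman, J. Magnen, V. Rivasseau and R. Sénéor, *Bounds on completely convergent Euclidean Feynman graphs*, Commun. Math. Phys. **98** (1985) 273.

[16] T. Filk, *Divergencies in a field theory on quantum space*, Phys. Lett. B **376** (1996) 53.

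[17] B. Lautrup, *On high order estimates in QED*, Phys. Lett. B **69** (1977) 109.
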